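\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}

\title[Inner branches of the Monge--Amp\`ere equation]{Optimal regularity for the inner branches of the homogeneous Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the equation stating that the $j$th eigenvalue of the real or complex Hessian vanishes. For the smallest and largest eigenvalues, smooth data on a ball are known to give $C^{1,1}$ solutions. We show that, for every other eigenvalue and in every dimension, Lipschitz continuity is optimal. For a cubic boundary condition we find the solution explicitly, and its gradient jumps across a hyperplane. Partial regularity also fails, since smooth data can produce a closed singular set of nearly full measure. In the real case, every uniformly convex domain carries non-differentiable solutions with polynomial data, and global $C^{1,1}$ regularity fails for an open set of data. Finally, when at least three eigenvalues lie on each side of the $j$th, we construct smooth data for which the gradient of the solution is not of locally bounded variation.
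\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of solutions of the homogeneous Monge--Amp\`ere equation when no convexity is imposed. In dimension $d$ the equation splits into $d$ degenerate elliptic branches, according to which eigenvalue of the Hessian vanishes, and the Dirichlet problem is well posed on each of them. The two outer branches have a classical second order regularity theory. We show that this theory extends to none of the inner branches, over either the real or the complex numbers. Solutions with smooth data are always Lipschitz, but the gradient can jump across a hypersurface, the jumps can accumulate on a set of positive measure, and in higher dimensions they can be replaced by oscillations of infinite variation.

\subsection{Problem statement}

Let $\KK$ be $\RR$ or $\CC$. For a real function $u$ on a domain $D \subset \KK^d$, write $Hu$ for the real Hessian if $\KK = \RR$ and for the complex Hessian if $\KK = \CC$. Denote its eigenvalues by $\lambda_1 \le \dots \le \lambda_d$. The $j$th \emph{branch} of the equation $\det Hu = 0$ gives the Dirichlet problem
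\begin{equation}\label{eq:main}
\lambda_j(Hu) = 0 \quad \text{in } D, \qquad u = g \quad \text{on } \partial D,
\end{equation}
which we interpret in the viscosity sense. We call the branch \emph{inner} if $1 < j < d$, and \emph{outer} otherwise.

Any continuous function of a single real coordinate solves every inner branch, so the equation has no local smoothing effect. The question is how much regularity $u$ inherits from the boundary when $D$ is uniformly convex and $g$ is smooth.

\subsection{Related literature}

For the outer branches the answer is well known. Bedford and Taylor \cite{BT} prove interior $C^{1,1}$ regularity on the complex ball, and Trudinger and Urbas \cite{TU} do so on real uniformly convex domains. Regularity of class $C^{1,1}$ up to the boundary is due to Caffarelli, Nirenberg and Spruck \cite{CNS} in the real case. Krylov \cite{Kr} obtains it by stochastic control in a setting that includes the complex case. Oberman and Silvestre \cite{OS} treat $C^{1,\alpha}$ data. These results rest on the concavity of $\lambda_1$, whereas the intermediate eigenvalues are neither concave nor convex.

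The complex inner branches go back to the work of Hunt and Murray \cite{HM} and S\l odkowski \cite{Sl} on $q$-plurisubharmonic functions. Harvey and Lawson \cite{HL} prove existence and uniqueness of continuous solutions for all real and complex branches. Blanc and Rossi \cite{BR} describe the real solutions both as envelopes and as values of a game. A Lipschitz bound follows from the translation argument of Walsh \cite{Wa}, as we recall in Appendix \ref{app}. To our knowledge, the optimal regularity for the inner branches has not been determined.

The closest earlier examples come from convex geometry. Martinez-Maure \cite{MM} and Panina \cite{Pa} construct nonlinear one-homogeneous functions on $\RR^3$, of class $C^2$ and $C^\infty$ away from the origin respectively, whose Hessians have vanishing middle eigenvalue. Although they were found for a different purpose, these functions can be read as solutions of \eqref{eq:main} with $(d,j) = (3,2)$ and one singular point. Their gradients lie in $W^{1,q}_{\mathrm{loc}}$ for every $q < 3$, and by a theorem of Alexandrov they cannot be analytic on the sphere (see \cite{HNY}). They therefore leave open the regularity of solutions with analytic data, as well as partial regularity and Sobolev or $BV$ regularity of the gradient. We give negative answers to each of these questions, by constructions that do not use those examples.

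We also mention the Lipschitz solutions of the special Lagrangian equation found by Mooney and Savin \cite{MS}, which are not $C^1$. That is a different non-convex equation, and our method is unrelated to theirs.

\subsection{Motivation --- a game played with a martingale}

In the game of \cite{BR}, one player selects a $j$-dimensional subspace, the opponent selects a direction in it, and a token takes a small symmetric random step in that direction. The position of the token is a martingale. When it leaves $D$, the first player pays the value of $g$ at the exit point.

\begin{ex}\label{ex:cubic}
Let $D$ be the unit ball in $\RR^3$, let $j = 2$, and take $g(x,y,z) = 3z^2 - x^2 z$. Since $g$ is convex in $z$, we expect the paying player to confine the token to a horizontal plane. The opponent should then move parallel to the $y$-axis when $z > 0$, and parallel to the $x$-axis when $z < 0$. These strategies give the candidate value
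\[
u(x,y,z) =
\begin{cases}
3z^2 - x^2 z, & z \ge 0,\\
3z^2 + y^2 z + z^3 - z, & z \le 0.
\end{cases}
\]
Across the equatorial disc, $\partial_z u$ jumps by $1 - x^2 - y^2$.
\end{ex}

The game serves only as a guide, and our proofs are analytic.

\subsection{Failure of smooth fit}

In Example \ref{ex:cubic} the token never crosses the plane at which the strategy switches, and the derivatives on the two sides need not agree. The jump vanishes exactly on the boundary, which is why the data can be smooth. In Proposition \ref{prop:explicit} we verify a formula of this type for every inner branch. The formula contains an arbitrary smooth function of one variable, and a suitable choice of that function gives a singular set of nearly full measure.

\subsection{Second derivatives}

Our other results do not require a formula for the solution. Each player can confine the token to an affine subspace, and so the boundary values on that subspace bound the solution from one side. With finitely many subspaces we force singularities on general domains (Propositions \ref{prop:poly} and \ref{prop:open}). With infinitely many, used by the two players at alternating scales, we force the difference quotients to oscillate on a positive measure family of parallel lines. It follows that the second derivatives are not measures (Proposition \ref{prop:bv}).

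\subsection{Outline of the paper}

Section \ref{sec:formulation} contains the definitions and two lemmas on restriction to affine subspaces. In Section \ref{sec:explicit} we find explicit solutions on the ball, and in Section \ref{sec:general} we pass to general domains. Section \ref{sec:bv} gives the solution whose gradient has unbounded variation, and ends with Theorem \ref{thm:summary}, which collects our results. The standard facts on well-posedness and the Lipschitz bound are in Appendix \ref{app}.

\section{Problem formulation}\label{sec:formulation}

Subspaces of $\KK^d$, and their dimensions, are always taken over $\KK$. Convexity, affine functions and the derivatives $\nabla$ and $\nabla^2$ refer to the underlying real structure. We write $B$ for the open unit ball. The following assumption is in force throughout.

\begin{ass}\label{ass:main}
We have $1 < j < d$, and $D = \{\rho < 0\}$ is non-empty, where $\rho \in C^\infty(\KK^d)$ satisfies $\nabla^2 \rho \ge I$.
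\end{ass}

In particular, $D$ is bounded, smooth and uniformly convex.

\begin{defn}
A function $u \in C(D)$ is a \emph{subsolution} if $\lambda_j(H\phi(X)) \ge 0$ whenever $\phi \in C^2$ and $u - \phi$ has a local maximum at $X \in D$. It is a \emph{supersolution} if $\lambda_j(H\phi(X)) \le 0$ whenever $u - \phi$ has a local minimum at $X \in D$. A \emph{solution} of \eqref{eq:main} is a function in $C(\overline D)$ that has both properties and equals $g$ on $\partial D$.
\end{defn}

By Proposition \ref{prop:wellposed}, each $g \in C(\partial D)$ has a unique solution, which we denote by $u_g$. The \emph{singular set} $\Sing(u_g)$ is the closure in $D$ of the set of points where $u_g$ is not differentiable.

We will use the Courant--Fischer formulae
\begin{equation}\label{eq:cf}
\lambda_j(A) = \max_{\dim E = d-j+1}\ \min_{v \in E,\, |v| = 1} \langle Av, v\rangle
= \min_{\dim E = j}\ \max_{v \in E,\, |v| = 1} \langle Av, v\rangle .
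\end{equation}
They link the equation to convexity on subspaces in two directions. The next two lemmas are elementary versions of facts found in \cite{BR, HL, HM}, and we prove them in the form that we need.

\begin{lemma}\label{lem:verify}
Let $u \in C(D)$.
\begin{enumerate}
\item If each $X \in D$ lies in an affine subspace of dimension $d-j+1$ on which $u$ is convex near $X$, then $u$ is a subsolution.
\item If each $X \in D$ lies in an affine subspace of dimension $j$ on which $u$ is concave near $X$, then $u$ is a supersolution.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u - \phi$ has a local maximum at $X$, and let $X + E$ be the subspace in (1). For small $v \in E$,
\[
\phi(X+v) + \phi(X-v) - 2\phi(X) \ge u(X+v) + u(X-v) - 2u(X) \ge 0 .
\]
Thus $\nabla^2\phi(X)$ is non-negative on $E$. If $\KK = \CC$, the Levi form of $\phi$ at $v$ equals $\frac14(\nabla^2\phi(v,v) + \nabla^2\phi(iv,iv))$, so it is also non-negative on $E$. Now \eqref{eq:cf} gives $\lambda_j(H\phi(X)) \ge 0$. Part (2) follows in the same way from the second formula in \eqref{eq:cf}.
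\end{proof}

\begin{lemma}\label{lem:force}
Let $g \in C(\partial D)$, let $\Pi$ be an affine subspace, and let $\psi \colon \KK^d \to \RR$.
\begin{enumerate}
\item If $\dim \Pi = d-j+1$, $\psi$ is convex and $g \ge \psi$ on $\Pi \cap \partial D$, then $u_g \ge \psi$ on $\Pi \cap \overline D$.
\item If $\dim \Pi = j$, $\psi$ is concave and $g \le \psi$ on $\Pi \cap \partial D$, then $u_g \le \psi$ on $\Pi \cap \overline D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex function is a supremum of affine functions, so in (1) we may take $\psi$ to be affine. For $\varepsilon > 0$ and $k \ge 1$, set
\[
\phi_k(X) = \psi(X) + \varepsilon |X|^2 - k \dist(X,\Pi)^2 .
\]
The Hessian $H\phi_k$ is positive definite in the directions of $\Pi$, and so $\lambda_j(H\phi_k) > 0$. Since $u_g$ is a supersolution, the minimum of $u_g - \phi_k$ over $\overline D$ is attained at some $X_k \in \partial D$. For $X \in \Pi \cap \overline D$, this gives
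\[
(g - \psi)(X_k) - \varepsilon |X_k|^2 + k \dist(X_k,\Pi)^2 \le (u_g - \psi)(X).
\]
Hence a subsequence of $(X_k)$ converges to a point of $\Pi \cap \partial D$, where $g \ge \psi$. We obtain $(u_g - \psi)(X) \ge -\varepsilon \max_{\overline D}|\cdot|^2$, and we let $\varepsilon \to 0$.

For (2), use $\phi_k = \psi - \varepsilon|X|^2 + k\dist(X,\Pi)^2$, which satisfies $\lambda_j(H\phi_k) < 0$, and consider the maximum of $u_g - \phi_k$.
\end{proof}

\section{Explicit solutions on the ball}\label{sec:explicit}

In this section $D = B$. We write $X = (x,y,z) \in \KK^{j-1} \times \KK \times \KK^{d-j}$ and $t = \re z_1$. All three factors are non-trivial, because the branch is inner.

\begin{prop}\label{prop:explicit}
Let $w \in C^\infty(\RR)$ and define
\[
g = M|z|^2 - w(t)|x|^2, \qquad \tilde g = M|z|^2 + w(t)\big(|y|^2 + |z|^2 - 1\big),
\]
where $M$ is large enough that $\nabla_z^2 g \ge 0$ and $\nabla_z^2 \tilde g \ge 0$ on $\overline B$. Then
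\begin{equation}\label{eq:explicit}
u_g = g + \max\{-w(t), 0\}\,\big(1 - |X|^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $u$ be the right-hand side of \eqref{eq:explicit}. It is continuous and equals $g$ on $\partial B$. Since $\tilde g - g = -w(t)(1 - |X|^2)$, we have $u = \max\{g, \tilde g\}$ in $B$.

The function $g$ does not depend on $y$, so it is convex in the variables $(y,z)$. The function $\tilde g$ does not depend on $x$, so it is convex in $(x_1,z)$. Both groups of variables have dimension $d-j+1$. By Lemma \ref{lem:verify}, $g$ and $\tilde g$ are subsolutions, and therefore so is their maximum.

Now fix $z$. If $w(t) \ge 0$, then $u$ is a constant minus $w(t)|x|^2$. If $w(t) \le 0$, then $u$ is a constant plus $w(t)|y|^2$. In both cases $u$ is concave in the $j$ variables $(x,y)$, and Lemma \ref{lem:verify} shows that $u$ is a supersolution. By uniqueness, $u = u_g$.
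\end{proof}

If $t_0$ is a simple zero of $w$, then \eqref{eq:explicit} shows that $\partial_t u_g$ jumps by
\begin{equation}\label{eq:jump}
|w'(t_0)|\,\big(1 - |X|^2\big) > 0
\end{equation}
at every point of $B \cap \{t = t_0\}$. We make two choices of $w$.

\subsection{Cubic data}

\begin{cor}\label{cor:cubic}
For $g = 3|z|^2 - t|x|^2$, the solution is
\[
u_g = g + \max\{-t,0\}\,\big(1 - |X|^2\big).
\]
It is not differentiable at any point of $B \cap \{t = 0\}$, and it does not belong to $W^{2,1}_{\mathrm{loc}}(B)$.
\end{cor}

\begin{proof}
Take $w(t) = t$. The real Hessian of $t|z|^2$ has norm at most $6|z|$, so $M = 3$ is admissible. By \eqref{eq:jump}, the distribution $\partial_t^2 u_g$ has a non-zero singular part on $\{t = 0\}$.
\end{proof}

\begin{remark}
The degree three cannot be lowered. If $g$ has degree at most two, then $u_g = g + c(1 - |X|^2)$ for a suitable constant $c$.
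\end{remark}

\subsection{Large singular sets}

\begin{cor}\label{cor:large}
For each $\varepsilon > 0$ there exists $g \in C^\infty(\KK^d)$ such that $B \setminus \Sing(u_g)$ has Lebesgue measure less than $\varepsilon$.
\end{cor}

\begin{proof}
Choose a Cantor set $C \subset (-1,1)$ whose measure is so close to $2$ that $B \cap \{t \notin C\}$ has measure less than $\varepsilon$. Enumerate the bounded components of $\RR \setminus C$ as $(I_k)$. For each $k$, take $w_k \in C_c^\infty(I_k)$ with a simple zero $t_k \in I_k$ and with $\|w_k\|_{C^k} \le 2^{-k}$. Then $w = \sum_k w_k$ is smooth, and each $t_k$ is a simple zero of $w$.

Let $g$ be given by Proposition \ref{prop:explicit}. Every neighbourhood of a point of $C$ contains one of the intervals $I_k$. Hence, by \eqref{eq:jump}, $\Sing(u_g)$ contains $B \cap \{t \in C\}$.
\end{proof}

\section{General convex domains}\label{sec:general}

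We now show that the loss of regularity does not depend on the symmetry of the ball or of the data. In this section $\KK = \RR$, and we write
\[
X = (x,y,z,\xi,\eta) \in \RR \times \RR \times \RR \times \RR^{d-j-1} \times \RR^{j-2},
\]
where the last two factors may be trivial. After a translation, the origin is any prescribed point of $D$. Convexity of $\rho$ then gives
\begin{equation}\label{eq:transversal}
\nabla\rho(X) \cdot X \ge -\rho(0) > 0, \qquad X \in \partial D.
\end{equation}

\subsection{Polynomial data}

The idea is to force the solution to be linear on four chords through the origin, with slopes that no single gradient can produce.

\begin{prop}\label{prop:poly}
There is a polynomial $g$ such that $u_g$ is not differentiable at the origin.
\end{prop}

\begin{proof}
For $a, b \in \{-1,1\}$, define
\[
P_a = \{x = az,\ \eta = 0\}, \qquad Q_b = \{y = bz,\ \xi = 0\}, \qquad v_{ab} = (a,b,1,0,0).
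\]
Then $\dim P_a = d-j+1$, $\dim Q_b = j$ and $P_a \cap Q_b = \RR v_{ab}$. These four lines meet $\partial D$ in eight points. Let $Z \subset \RR \setminus \{0\}$ be the set of their $z$-coordinates, and put $p(z) = \prod_{\zeta \in Z} (1 - z/\zeta)^2$. Since $p(0) = 1$, the function
\[
g = xy\,\frac{1 - p(z)}{z} + M\Big[(y^2 - z^2)^2 + |\xi|^2 - (x^2 - z^2)^2 - |\eta|^2\Big]
\]
is a polynomial. On $P_a$ we have
\[
g - ay = -ay\,p(z) + M\big[(y^2 - z^2)^2 + |\xi|^2\big].
\]

We claim that $p(z)$ is bounded on $P_a \cap \partial D$ by a constant multiple of the last bracket. On this compact set the bracket vanishes only at points $\zeta v_{ab}$ with $\zeta \in Z$, so it suffices to work near such a point. Use $(z, y - bz, \xi)$ as coordinates on $P_a$. By \eqref{eq:transversal}, $\nabla\rho \cdot v_{ab} \ne 0$ at this point. The implicit function theorem therefore gives
\[
|z - \zeta| \le C\big(|y - bz| + |\xi|\big)
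\]
nearby on $P_a \cap \partial D$. There we also have $p(z) \le C(z - \zeta)^2$ and $|y^2 - z^2| \ge |\zeta|\,|y - bz|$, which proves the claim.

For large $M$, it follows that $g \ge ay$ on $P_a \cap \partial D$. In the same way, $g \le bx$ on $Q_b \cap \partial D$. By Lemma \ref{lem:force}, $u_g$ satisfies these bounds on $P_a \cap D$ and $Q_b \cap D$, and so
\[
u_g(z v_{ab}) = abz \quad \text{whenever } z v_{ab} \in D .
\]
A gradient at the origin would satisfy $\nabla u_g(0) \cdot v_{ab} = ab$ for all $a, b$. Multiplying by $ab$ and summing gives $0 = 4$, because $\sum_{a,b} ab\, v_{ab} = 0$.
\end{proof}

\subsection{An open set of data}

The gradient of a sufficiently regular solution has zero Jacobian, and hence an image of measure zero. We find boundary conditions which force this image to contain a ball. The last step of the proof is the linking argument of the saddle point theorem of Rabinowitz \cite{Ra}.

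\begin{prop}\label{prop:open}
There is a non-empty open set $\mathcal G \subset C^1(\partial D)$ such that $u_g \notin W^{2,q}(D)$ for every $g \in \mathcal G$ and every $q > d$. In particular, $u_g \notin C^{1,1}(\overline D)$.
\end{prop}

Note that $\mathcal G$ contains polynomials, since these are dense in $C^1(\partial D)$.

\begin{proof}
\emph{Step 1: the set $\mathcal G$.} Put $\zeta = 2z - |x| + |y|$, and consider the one-homogeneous Lipschitz function
\[
h = \max\{z - |x|,\ -z - |y|\} + |\xi| - |\eta|
= \tfrac12\big(|\zeta| - |x| - |y|\big) + |\xi| - |\eta| .
\]
Let $V = (-x,-y,\zeta,\xi,-\eta)$. The first entry of the maximum is the larger one when $\zeta > 0$, and the second when $\zeta < 0$. Thus, almost everywhere,
\[
\nabla h \cdot V \ge m := |\zeta| + \min\{|x|,|y|\} + |\xi| + |\eta| .
\]
The functions $m$ and $h$ vanish together only at the origin.

By \eqref{eq:transversal}, we can define near $\partial D$ the continuous function $\theta = (\nabla\rho \cdot V)/(\nabla\rho \cdot X)$. The field $W = V - \theta X$ is tangent to $\partial D$, and $\nabla h \cdot W \ge m - \theta h$ almost everywhere. The continuous function $m - \theta h$ is positive on $\partial D \cap \{h = 0\}$. For small $\alpha > 0$, it therefore has a positive lower bound on a neighbourhood of the compact set
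\[
\Gamma = \partial D \cap \{|h| \le 2\alpha\}.
\]

Choose $r > 0$ so that the $j$-dimensional topological disc
\[
\Sigma = \{\zeta = 0,\ \xi = 0,\ |(x,y,\eta)| \le r\}
\]
lies in $D$. Write $\partial\Sigma$ for its rim $\{|(x,y,\eta)| = r\} \cap \Sigma$, and decrease $\alpha$ so that $\alpha \le r/4$. Define
\[
\mathcal G = \big\{ g \in C^1(\partial D) : |g - h| < \alpha/2 \text{ on } \partial D,\ \ \partial_W g > 0 \text{ on } \Gamma \big\}.
\]
This set is open. As $\nabla h$ is bounded and $W$ is continuous, $\mathcal G$ contains the mollifications of $h$ at all sufficiently small scales.

\emph{Step 2: bounds on the solution.} Fix $g \in \mathcal G$ and write $u = u_g$. We have $h \ge z$ on $\{x = 0, \eta = 0\}$ and $h \ge -z$ on $\{y = 0, \eta = 0\}$. Both subspaces have dimension $d-j+1$, so Lemma \ref{lem:force} gives
\begin{equation}\label{eq:link1}
u \ge |z| - \alpha/2 \quad \text{on } A := \overline D \cap \{x = y = 0,\ \eta = 0\}.
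\end{equation}
For $a, b \in \{-1,1\}$, the subspace $\{2z = ax - by,\ \xi = 0\}$ has dimension $j$. On it, $h \le -\frac12(ax + by) - |\eta|$. We apply Lemma \ref{lem:force} again, and at each point of $\Sigma$ we take $a$ and $b$ to be the signs of $x$ and $y$. This gives
\begin{equation}\label{eq:link2}
u \le \alpha/2 - \tfrac12\big(|x| + |y|\big) - |\eta| \quad \text{on } \Sigma.
\end{equation}

\emph{Step 3: a slope that is not attained.} Suppose that $u \in W^{2,q}(D)$ with $q > d$. Then $u \in C^1(\overline D)$, and $\nabla u$ is differentiable almost everywhere \cite[Section 6.2]{EG}. At a point of differentiability, quadratic test functions show that $\lambda_j(\nabla^2 u) = 0$. A map $F \in W^{1,q}(D;\RR^d)$ with $q > d$ satisfies $|F(D)| \le \int_D |\det \nabla F|$ \cite{MaMi}. Hence $\nabla u(D)$ is a null set.

We may therefore choose $p \notin \nabla u(D)$ so small that $|p \cdot X| < \alpha/2$ on $\overline D$ and $\partial_W g > p \cdot W$ on $\Gamma$. Set $f = u - p \cdot X$. By \eqref{eq:link1} and \eqref{eq:link2},
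\begin{equation}\label{eq:link3}
f > -\alpha \ \text{ on } A, \qquad f < \alpha \ \text{ on } \Sigma, \qquad f < -\alpha \ \text{ on } \partial\Sigma .
\end{equation}

\emph{Step 4: linking.} Let $K = \{X \in \overline D : |f(X)| \le \alpha\}$. This compact set is disjoint from $\partial\Sigma$. On $K \cap D$ we have $\nabla f \ne 0$. Since $|f - h| < \alpha$ on $\partial D$, the set $K \cap \partial D$ lies in $\Gamma$, and there $f$ has positive derivative in the tangential direction $W$. A partition of unity now gives a smooth compactly supported vector field $Y$ that is tangent to $\partial D$, vanishes on $\partial\Sigma$, and satisfies $\nabla f \cdot Y \ge 1$ on $K$.

Let $\Phi$ be the flow of $-Y$ at time $2\alpha$. It preserves $\overline D$, fixes $\partial\Sigma$, and maps $\{f < \alpha\}$ into $\{f \le -\alpha\}$. By \eqref{eq:link3}, $\Phi(\Sigma)$ does not meet $A$.

The projection $\pi(X) = (x,y,\eta)$ maps $\Sigma$ homeomorphically onto the closed ball of radius $r$ in $\RR^j$. Thus $\pi \circ \Phi \circ (\pi|_\Sigma)^{-1}$ is a continuous map from this ball to $\RR^j \setminus \{0\}$ that fixes the boundary sphere. This contradicts Brouwer's theorem.
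\end{proof}

\section{Gradients of unbounded variation}\label{sec:bv}

The solutions of Section \ref{sec:explicit} are maxima of two smooth functions, so their second derivatives are measures. One might hope that this much survives in general. We show that it does not, for either choice of $\KK$.

\begin{prop}\label{prop:bv}
Let $D = B$ and $4 \le j \le d-3$. There exist $g \in C^\infty(\KK^d)$, a unit vector $e$, and a set $S \subset B$ of positive measure in the real hyperplane orthogonal to $e$, such that
\begin{equation}\label{eq:osc}
\limsup_{t \downarrow 0} \frac{u_g(X + te) - u_g(X)}{t} \ge 1, \qquad
\liminf_{t \downarrow 0} \frac{u_g(X + te) - u_g(X)}{t} \le -1
\end{equation}
for every $X \in S$. Consequently $\nabla u_g \notin BV_{\mathrm{loc}}(B)$.
\end{prop}

We use the coordinates
\[
X = (z,s,x,y,\xi,\eta) \in \KK \times \KK^2 \times \KK^2 \times \KK^2 \times \KK^{d-j-3} \times \KK^{j-4},
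\]
and we let $e$ be the unit vector in the direction of $\re z$.

\subsection{Construction of the data}

Let $\Lambda \subset \KK^2$ be the lattice of points with integer real coordinates. Set
\[
\kappa = \tfrac{1}{100}, \qquad \varepsilon_n = 2^{-n^2}, \qquad \delta_n = \varepsilon_{n+1}/\varepsilon_n, \qquad t_n = 2^{-n^3}, \qquad \tau_n = 2\sum_{k > n} t_k ,
\]
so that $\tau_n/t_n \to 0$. Take a smooth function $\vartheta \colon \RR \to [0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For an integer $n_0 \ge 4$, to be fixed in Lemma \ref{lem:good}, define
\[
\beta_n(s) = \vartheta\left(\frac{\dist(s/\varepsilon_n, \Lambda) - \kappa}{\delta_n}\right), \qquad
a(s) = \sum_{n \ge n_0} (-1)^n\, 2t_n\, \beta_n(s).
\]
For $n \ge n_0$ we have $\delta_n < \kappa$. The function $\beta_n$ is smooth, it vanishes on
\[
G_n = \{s : \dist(s/\varepsilon_n,\Lambda) \le \kappa\},
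\]
and it equals $1$ where $\dist(s/\varepsilon_n,\Lambda) \ge 2\kappa$. Its derivatives of order $m$ are bounded by $C_m \varepsilon_{n+1}^{-m}$. Since $\sum_n t_n \varepsilon_{n+1}^{-m} < \infty$ for every $m$, the function $a$ is smooth.

\begin{lemma}\label{lem:good}
If $n_0$ is large enough, there is a set $F \subset \{|s| < 1/8\}$ of positive measure such that each $s^* \in F$ has the following properties.
\begin{enumerate}
\item We have $s^* \in G_n$ for infinitely many even $n$ and infinitely many odd $n$.
\item If $n \ge n_0$, $s^* \in G_n$ and $|s - s^*| \le \varepsilon_n$, then
\[
\big| a(s) - a(s^*) - (-1)^n\, 2t_n\, \beta_n(s) \big| \le \tau_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every ball of radius $2\varepsilon_n$ contains a ball of radius $\kappa\varepsilon_n$ that lies in $G_n$. So the complement of any union of infinitely many of the sets $G_n$ has no point of density, and is null. This shows that (1) holds for almost every $s^*$.

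Next consider the periodic sets
\[
T_k = \{s : \kappa - \delta_k \le \dist(s/\varepsilon_k,\Lambda) \le \kappa + 2\delta_k\}.
\]
The part of $T_k$ in the unit ball has measure at most $C\delta_k$, and $\sum_k \delta_k < \infty$. We can therefore choose $n_0$ so that $\{|s| < 1/8\} \setminus \bigcup_{k \ge n_0} T_k$ has positive measure. Let $F$ consist of the points of this set that satisfy (1).

For $s^* \in F$ and $k \ge n_0$, the function $\beta_k$ is constant on the closed ball of radius $\varepsilon_k\delta_k = \varepsilon_{k+1}$ about $s^*$. In the situation of (2), the terms with $k < n$ thus contribute nothing to $a(s) - a(s^*)$. The term $k = n$ contributes $(-1)^n 2t_n\beta_n(s)$, and the remaining terms contribute at most $\tau_n$ in absolute value.
\end{proof}

Let $\chi \colon [0,\infty) \to [0,1]$ be smooth, equal to $1$ on $[0,1/4]$ and equal to $0$ on $[1/2,\infty)$. Our boundary condition is
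\begin{equation}\label{eq:data}
g = \sigma \re z + a(s) + \chi(|\eta|) - \chi(|\xi|), \qquad \text{where } \sigma = \chi(|x|) - \chi(|y|).
\end{equation}

\subsection{Oscillation of the difference quotients}

At height $\re z = t_n$, the first term in \eqref{eq:data} ranges between $-t_n$ and $t_n$. For even $n$, we tilt a subspace slightly so that it enters the region $\{\beta_n = 1\}$ wherever $x$ is not small. The gain of $2t_n$ there offsets any loss from the first term. For odd $n$ we do the same with $y$, and the signs are reversed.

\begin{proof}[Proof of Proposition \ref{prop:bv}]
Let $g$ be given by \eqref{eq:data} and write $u = u_g$. Let $S$ be the set of points $X^* = (z^*,s^*,x^*,y^*,\xi^*,\eta^*)$ such that $\re z^* = 0$, $s^* \in F$, and all six components have norm less than $1/8$. This set has positive measure in $\{\re z = 0\}$. Fix $X^* \in S$, and take $n \ge n_0$ with $s^* \in G_n$.

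\emph{Step 1: even $n$.} Consider the affine subspace
\[
\Pi = \big\{ z = z^* + t_n,\quad s = s^* + \tfrac14\varepsilon_n (x - x^*),\quad \eta = \eta^* \big\}.
\]
It contains $X^* + t_n e$. It is parametrised by $(x,y,\xi)$, and so has dimension $d-j+1$. On $\Pi \cap \partial B$ we have $|s - s^*| \le \varepsilon_n$ and $\chi(|\eta|) = 1$. By Lemma \ref{lem:good},
\[
g \ge a(s^*) - \tau_n + R, \qquad \text{where } R = t_n\sigma + 2t_n\beta_n(s) + 1 - \chi(|\xi|).
\]
We check that $R \ge t_n$ on $\Pi \cap \partial B$.

Suppose first that $|x| \ge 1/4$. Then $|s - s^*|/\varepsilon_n$ lies in $[1/32, 9/32]$. The point $s^*/\varepsilon_n$ is within distance $\kappa$ of a lattice point. The distance from $s/\varepsilon_n$ to that lattice point is therefore greater than $2\kappa$ and less than $1/2$. Hence $\beta_n(s) = 1$, and $R \ge -t_n + 2t_n = t_n$.

Now suppose that $|x| < 1/4$. Then $\sigma = 1 - \chi(|y|) \ge 0$. Each of $|z|$, $|s|$, $|x|$ and $|\eta|$ is at most $1/4$, so $|y|^2 + |\xi|^2 \ge 3/4$. Either $|y| \ge 1/2$, in which case $\sigma = 1$, or $|\xi| \ge 1/2$, in which case $1 - \chi(|\xi|) = 1$. Again $R \ge t_n$.

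Lemma \ref{lem:force} now gives
\begin{equation}\label{eq:even}
u(X^* + t_n e) \ge a(s^*) + t_n - \tau_n .
\end{equation}

\emph{Step 2: odd $n$.} We use instead
\[
\Pi = \big\{ z = z^* + t_n,\quad s = s^* + \tfrac14\varepsilon_n (y - y^*),\quad \xi = \xi^* \big\},
\]
which contains $X^* + t_n e$ and has dimension $j$. On $\Pi \cap \partial B$,
\[
g \le a(s^*) + \tau_n - \big[ -t_n\sigma + 2t_n\beta_n(s) + 1 - \chi(|\eta|) \big].
\]
Exchanging $x$ with $y$ and $\xi$ with $\eta$ in Step 1 shows that the bracket is at least $t_n$. By Lemma \ref{lem:force},
\begin{equation}\label{eq:odd}
u(X^* + t_n e) \le a(s^*) - t_n + \tau_n .
\end{equation}

\emph{Step 3: conclusion.} Each of \eqref{eq:even} and \eqref{eq:odd} holds for infinitely many $n$. By continuity, $u(X^*) = a(s^*)$. Since $\tau_n/t_n \to 0$, we obtain \eqref{eq:osc}.

The function $u$ is Lipschitz by Proposition \ref{prop:lipschitz}. Suppose that $\partial_e u \in BV_{\mathrm{loc}}(B)$. A $BV$ function restricts to a $BV$ function on almost every line in a given direction \cite[Section 5.10]{EG}. So, for almost every $X^* \in S$, the derivative of the Lipschitz function $t \mapsto u(X^* + te)$ has an essential limit as $t \downarrow 0$. That function then has a right derivative at $0$, contrary to \eqref{eq:osc}.
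\end{proof}

In particular, this solution is not a difference of convex functions, and its first order blow-up at a point of $S$ is not unique.

The following theorem gathers our conclusions.

\begin{thm}\label{thm:summary}
Let $\KK \in \{\RR,\CC\}$ and suppose that Assumption \ref{ass:main} holds. For every $g \in C^2(\KK^d)$, the solution of \eqref{eq:main} is Lipschitz on $\overline D$. This is optimal for every inner branch. More precisely, when $D$ is the unit ball:
\begin{enumerate}
\item there is a cubic polynomial $g$ for which $\nabla u_g$ jumps across a hyperplane, so that $u_g$ belongs to neither $C^1(D)$ nor $W^{2,1}_{\mathrm{loc}}(D)$;
\item there are smooth data $g$ for which $D \setminus \Sing(u_g)$ has arbitrarily small measure;
\item if $4 \le j \le d-3$, there are smooth data $g$ for which $\nabla u_g \notin BV_{\mathrm{loc}}(D)$.
\end{enumerate}
When $\KK = \RR$ and $D$ is any domain satisfying Assumption \ref{ass:main}:
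\begin{enumerate}
\setcounter{enumi}{3}
\item for each point of $D$, there is a polynomial $g$ such that $u_g$ is not differentiable at that point;
\item for all $g$ in a non-empty open subset of $C^1(\partial D)$, we have $u_g \notin W^{2,q}(D)$ for every $q > d$.
\end{enumerate}
\end{thm}

\begin{proof}
The Lipschitz bound is Proposition \ref{prop:lipschitz}. Statements (1) to (5) are, in order, Corollaries \ref{cor:cubic} and \ref{cor:large} and Propositions \ref{prop:bv}, \ref{prop:poly} and \ref{prop:open}.
\end{proof}

\begin{remark}
Two finer questions are not answered here. First, the construction for (3) needs three eigenvalues on each side of $\lambda_j$, and we do not know whether smooth data give $\nabla u_g \in BV_{\mathrm{loc}}$ on the remaining inner branches. Second, (5) shows that the failure of global $C^{1,1}$ regularity is stable under perturbation of the data. We have not shown that interior non-differentiability is stable in the same sense.
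\end{remark}

\appendix

\section{Comparison principle and Lipschitz bound}\label{app}

The first result is a special case of the theory of Harvey and Lawson \cite[Sections 6 and 10]{HL}. See also \cite{Sl} for the complex case and \cite{BR} for the real case.

\begin{prop}\label{prop:wellposed}
Let $U \subset \KK^d$ be a bounded domain. If $u, v \in C(\overline U)$ are a subsolution and a supersolution in $U$, respectively, and $u \le v$ on $\partial U$, then $u \le v$ in $U$. Moreover, under Assumption \ref{ass:main}, the problem \eqref{eq:main} has a unique solution for every $g \in C(\partial D)$.
\end{prop}

The Lipschitz bound is standard, and we include the proof, which follows Walsh \cite{Wa}.

\begin{prop}\label{prop:lipschitz}
Under Assumption \ref{ass:main}, $u_g$ is Lipschitz on $\overline D$ for every $g \in C^2(\KK^d)$.
\end{prop}

\begin{proof}
Choose $M$ so that $g + M\rho$ is convex and $g - M\rho$ is concave on $\overline D$. Lemma \ref{lem:verify} and comparison give $g + M\rho \le u_g \le g - M\rho$. If $L$ is a Lipschitz constant for both bounds, then
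\[
|u_g(X) - u_g(Y)| \le L|X - Y|, \qquad X \in \overline D,\ Y \in \partial D.
\]
Let $v \in \KK^d$ be such that $U = D \cap (D - v)$ is non-empty. At each $X \in \partial U$, one of $X$ and $X + v$ lies on $\partial D$, and so $u_g(X + v) \le u_g(X) + L|v|$. Both sides of this inequality solve the equation in $U$. By comparison, the inequality holds throughout $U$.
\end{proof}

\end{document}
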